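\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\!\setminus\!}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\trdeg}{trdeg}

\title[A construction of all matroid lifts]{A construction of all matroid lifts, with applications to group-labeled graphs and algebraic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

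\begin{document}

\begin{abstract}
Walsh constructed a rank-$k$ lift of a matroid $M$ from a rank-$k$ matroid on the circuits of $M$, and Bernstein and Walsh showed that some lifts cannot be obtained in this way. We generalize the construction so that it produces every lift of $M$ exactly once. The input is a matroid on the fundamental circuits of each basis of $M$, subject to two conditions on single basis exchanges.

We then classify, for every finite group, the lifts of the graphic matroid of a fully group-labeled graph in which all balanced cycles are circuits. This proves a conjecture of Walsh. We also determine which rank-$2$ lifts arise from Walsh's construction, and we settle the algebraic case of a question of Bernstein and Walsh: that construction gives every rank-$2$ lift coming from an algebraic matroid, but it misses a rank-$3$ lift in every positive characteristic.
\end{abstract}

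\maketitle

\section{Introduction}

The subject of this paper is the description of the lifts of a matroid in terms of its circuits. A matroid $L$ is a \emph{lift} of a matroid $M$, and $M$ is a \emph{projection} of $L$, if $L=P\del X$ and $M=P/X$ for some matroid $P$ and set $X\subseteq E(P)$. It is a \emph{rank-$k$ lift} if $r(L)-r(M)=k$. Two circuits $C_1,C_2$ of $M$ form a \emph{modular pair} if $|C_1\cup C_2|-r_M(C_1\cup C_2)=2$. A \emph{linear class} is a set of circuits that, together with any modular pair, contains all circuits in the union of that pair. For $k\le1$, Brylawski \cite{Brylawski}, dualizing work of Crapo \cite{Crapo}, gave a complete description.

\begin{theorem}[Brylawski '86]\label{brylawski}
The lifts of $M$ of rank at most $r(M)+1$ are in bijection with the linear classes of circuits of $M$. In the lift corresponding to a class $\cC$, a set $X$ has rank $r_M(X)$ if all circuits of $M|X$ belong to $\cC$, and rank $r_M(X)+1$ otherwise.
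\end{theorem}

Walsh \cite[Theorem 1.2]{Walsh} extended the construction to all $k$. We state his result with the equivalent, simpler hypothesis found by Bernstein and Walsh \cite[Theorem 2]{BW}. We write $\cC(X)$ for the set of circuits of $M|X$.

\begin{theorem}[Walsh '22, Bernstein--Walsh '24]\label{walsh}
Let $N$ be a matroid on the set of circuits of a matroid $M$ so that
\begin{enumerate}
\item[$(*)$] if $\{C_1,C_2\}$ is a modular pair, then $\cC(C_1\cup C_2)\subseteq\cl_N(\{C_1,C_2\})$.
\end{enumerate}
Then $X\mapsto r_M(X)+r_N(\cC(X))$ is the rank function of a rank-$r(N)$ lift $M^N$ of $M$.
\end{theorem}

Call a lift of $M$ \emph{global} if it equals $M^N$ for some $N$ satisfying $(*)$. Walsh conjectured that every lift is isomorphic to a global one \cite[Conjecture 1.6]{Walsh}. Bernstein and Walsh \cite[Section 3]{BW} proved this when $P$ is representable, and disproved it in general, already for $k=2$. So Theorem \ref{walsh} extends only one direction of Theorem \ref{brylawski}.

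Our main result extends both directions. We ask for a matroid only on each set of fundamental circuits, rather than on all circuits at once. For a basis $B$ of $M$ and an element $e\notin B$, let $C(e,B)$ be the circuit contained in $B\cup e$, and let $\cC_B$ be the set of these circuits. Bases $B$ and $B'$ are \emph{adjacent} if $|B-B'|=1$. In that case $B\cup B'$ contains a unique circuit, and it belongs to $\cC_B\cap\cC_{B'}$.

\begin{definition}\label{atlas}
An \emph{atlas} on $M$ assigns to each basis $B$ of $M$ a matroid $N_B$ on $\cC_B$, so that the following hold whenever $B$ and $B'$ are adjacent and $C$ is the circuit in $B\cup B'$:
\begin{enumerate}
\item[(A1)] $N_B$ and $N_{B'}$ have the same restriction to $\cC_B\cap\cC_{B'}$;
\item[(A2)] the map $C(g,B)\mapsto C(g,B')$, for $g\notin B\cup B'$, is an isomorphism from $N_B/C$ to $N_{B'}/C$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
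Let $(N_B)$ be an atlas on a matroid $M$. Then all of the matroids $N_B$ have the same rank $k$. For $X\subseteq E(M)$, the number
$$r_L(X)=r_M(X)+r_{N_B}(\cC_B\cap\cC(X))$$
is the same for all bases $B$ of $M$ that contain a basis of $M|X$, and $r_L$ is the rank function of a rank-$k$ lift $L$ of $M$. Moreover, every lift of $M$ arises from exactly one atlas.
\end{theorem}

If $N$ satisfies $(*)$, then its restrictions $N|\cC_B$ form an atlas whose lift is $M^N$ (Proposition \ref{global}). So Theorem \ref{walsh} is a special case of Theorem \ref{main}. The proof of Theorem \ref{main} is elementary and does not use Theorem \ref{walsh}.

For a small example that is not global, let $M$ be the graphic matroid of a triangle with each edge doubled, and let $C_1,C_2,C_3$ be its $2$-element circuits. Each set $\cC_B$ consists of two triangles and two circuits $C_i,C_j$. Let $N_B$ be the loopless rank-$2$ matroid in which $C_i$ and $C_j$ are parallel when $|i-j|=1$, and no other two elements are parallel. Condition (A1) is clear. In (A2), both contractions have rank one. If $C$ is a triangle, both are loopless. If $C=C_i$, their only possible loop is $C_j$, which the map fixes and which has the same status in both. So this is an atlas. No single matroid restricts to it, since $C_1$ and $C_3$ would have to be parallel. Its lift is the one that Bernstein and Walsh obtain from the V\'amos matroid.

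We apply Theorem \ref{main} to group-labeled graphs. For a finite group $\Gamma$, let $K_n^\Gamma$ be the graph on $[n]$ with one edge labeled by each element of $\Gamma$ between each two vertices. Zaslavsky's lift matroid \cite{Zaslavsky} is a lift of $M(K_n^\Gamma)$ in which a cycle is a circuit exactly when it is balanced. By \cite{Walsh} and \cite[Theorem 6]{BW}, a rank-$k$ lift with this property exists for some $k\ge2$ if and only if either $n\ge4$ and $\Gamma\cong\bZ_p^j$ with $p$ prime and $j\ge2$, or $n=3$ and $\Gamma$ has a nontrivial partition into subgroups. We determine the lifts themselves, and we allow unbalanced cycles to be circuits.

A \emph{$\Gamma$-matroid} is a matroid on $\Gamma$ whose flats are subgroups and for which every conjugation is an automorphism. It is \emph{normal} if its flats are normal subgroups. For a connected set $Y$ of edges and a vertex $v$ of $Y$, let $\Gamma(Y,v)$ be the group of values of the closed walks in $Y$ at $v$.

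\begin{theorem}\label{groups}
Let $\Gamma$ be a finite group and let $n\ge3$. The lifts $L$ of $M(K_n^\Gamma)$ in which every balanced cycle is a circuit are in bijection with the $\Gamma$-matroids $Q$ if $n=3$, and with the normal $\Gamma$-matroids $Q$ if $n\ge4$. The bijection is determined by
$$r_L(Y)=n-1+r_Q(\Gamma(Y,1))$$
for all connected spanning sets $Y$ of edges. The lift $L$ is global if and only if $Q$ is normal.
\end{theorem}

The case $\Gamma=\bZ_p^j$ proves \cite[Conjecture 4.4]{Walsh}. The case $n=3$ gives natural non-global rank-$k$ lifts for every $k\ge2$. The idea of building matroids on group-labeled graphs from conjugation-invariant submodular functions on the group is due to Tanigawa \cite{Tanigawa}, who generalized the lift matroid in this way for abelian groups.

We next ask when Theorem \ref{walsh} is enough. Given a lift $L$ of $M$, write $f=r_L-r_M$. A \emph{V\'amos chain} is a sequence $C_1,\dots,C_t$ of circuits of $M$, each with $f(C_i)=1$, so that $\{C_i,C_{i+1}\}$ is a modular pair with $f(C_i\cup C_{i+1})=1$ for all $i<t$, while $\{C_1,C_t\}$ is a modular pair with $f(C_1\cup C_t)=2$. This is the obstruction found by Bernstein and Walsh. We show that for $k=2$ there is no other.

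\begin{theorem}\label{single}
Let $L$ be a rank-$k$ lift of $M$.
\begin{enumerate}[(i)]
\item If $k\le2$, then $L$ is global if and only if it has no V\'amos chain.
\item If $M$ is a truncation of $L$, then $L$ is global. In particular, every lift of a uniform matroid is global.
\end{enumerate}
\end{theorem}

Part (ii) includes the rank-$1$ uniform matroids, a case left open in \cite[Section 7]{Walsh}.

Finally, Bernstein and Walsh \cite[Section 3]{BW} ask which matroids $P$ have the property that $P\del X$ is isomorphic to a global lift of $P/X$ for every $X$. They raise the possibility that all algebraic matroids do, noting that their generalized V\'amos matroids $K(r,t)$ would then be non-algebraic. We find the exact rank at which this possibility fails.

\begin{theorem}\label{algebraic}
\leavevmode
\begin{enumerate}[(i)]
\item If $P$ is algebraic and $r(P\del X)-r(P/X)\le2$, then $P\del X$ is a global lift of $P/X$.
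\item Over every field of positive characteristic there is an algebraic matroid $P$ with a $3$-element set $X$ so that $P\del X$ is not isomorphic to any global lift of $P/X$.
\end{enumerate}
\end{theorem}

Part (i) is enough to show that no $K(r,t)$ is algebraic. The hypothesis on the field in (ii) is necessary, because algebraic matroids in characteristic zero are representable \cite{Ingleton}. Another difference between algebraic and representable matroids in positive characteristic, namely that duals need not be algebraic, was found recently by Larson and Le \cite{LarsonLe} and by Grund \cite{Grund}. We do not use their results.

\section{Preliminaries}

All matroids are finite, and undefined terms are as in Oxley \cite{Oxley}. Throughout, $M$ has ground set $E$. For a collection $\cA$ of sets, $\cup\cA$ is the union of its members.

A matroid $L$ on $E$ is a lift of $M$ if and only if $\cl_L(X)\subseteq\cl_M(X)$ for all $X\subseteq E$, or equivalently, every flat of $M$ is a flat of $L$ \cite[Prop.~7.3.6]{Oxley}. As is standard, we study a lift through the function $f=r_L-r_M$. The closure condition gives the following.
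\begin{enumerate}
\item[(F)] If $e\notin\cl_M(X)$ or $e\in\cl_L(X)$, then $f(X\cup e)=f(X)$. Otherwise $f(X\cup e)=f(X)+1$.
\end{enumerate}
In particular, $f$ is nondecreasing, and it vanishes on the independent sets of $M$.

For a basis $B$ of $M$ and a set $X\subseteq E$, let
$$\cC_B(X)=\{C(e,B)\colon e\in X-B\}.$$
We say that $B$ is \emph{adapted} to $X$ if $B\cap X$ is a basis of $M|X$. In that case $\cC_B(X)=\cC_B\cap\cC(X)$. The bases adapted to $X$ are the bases of $(M|X)\oplus(M/X)$, so basis exchange in that matroid gives the next lemma.

\begin{lemma}\label{connect}
Any two bases adapted to $X$ are joined by a sequence of bases adapted to $X$ in which each step exchanges two elements of $X$ or two elements of $E-X$.
\end{lemma}

Every circuit of $M|X$ lies in $\cC_B(X)$ for some $B$ adapted to $X$. Any two members of $\cC_B$ form a modular pair. Conversely, let $\{C,D\}$ be a modular pair, and choose $e\in C-D$ and $g\in D-C$. Then $(C\cup D)-\{e,g\}$ is a basis of $M|(C\cup D)$. Hence $\{C,D\}=\cC_B(C\cup D)$ for some $B$ adapted to $C\cup D$.

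Let $\Gamma$ be a finite group with identity $\ep$. For $i<j$, we write $\alpha_{ij}$ for the edge of $K_n^\Gamma$ between $i$ and $j$ with label $\alpha$, and we also denote this edge by $(\alpha^{-1})_{ji}$. For any $i\ne j$, traversing $\alpha_{ij}$ from $i$ to $j$ has \emph{value} $\alpha$. The value of a walk is the product, in order, of the values of its steps. A \emph{value of a cycle} is the value of a simple closed walk around it. This is unique up to conjugation and inversion, and the cycle is \emph{balanced} if its value is $\ep$. For a connected set $Y$, changing the vertex $v$ replaces $\Gamma(Y,v)$ by a conjugate.

\section{The Construction}

We first prove Theorem \ref{main}, and then derive Theorem \ref{walsh} from it.

\begin{proof}[Proof of Theorem \ref{main}]
We begin by showing that $r_L$ is well defined.

\begin{claim}\label{welldefined}
The number $r_{N_B}(\cC_B(X))$ is the same for all $B$ adapted to $X$.
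\end{claim}
\begin{proof}
It suffices to compare consecutive bases $B,B'$ of a sequence as in Lemma \ref{connect}. If the exchanged elements are outside $X$, then $B\cap X=B'\cap X$. So $\cC_B(X)=\cC_{B'}(X)$, and (A1) applies.

If they are in $X$, let $C$ be the circuit in $B\cup B'$, and let $A=X-(B\cup B')$. Then $\cC_B(X)=\{C\}\cup\cC_B(A)$, so
$$r_{N_B}(\cC_B(X))=r_{N_B}(\{C\})+r_{N_B/C}(\cC_B(A)).$$
The same formula holds for $B'$. The first terms agree by (A1), and the second terms agree by (A2).
\end{proof}

Taking $X=E$ shows that all $N_B$ have the same rank $k$, and that $r_L(E)=r(M)+k$.

\begin{claim}
The function $r_L$ is the rank function of a lift of $M$.
\end{claim}
\begin{proof}
Clearly $r_L(\varnothing)=0$. Let $e\in E-X$. If $e\notin\cl_M(X)$, then some basis $B$ containing $e$ is adapted to both $X$ and $X\cup e$. Since $\cC_B(X\cup e)=\cC_B(X)$, we get $r_L(X\cup e)=r_L(X)+1$.

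If $e\in\cl_M(X)$, then every $B$ adapted to $X$ is adapted to $X\cup e$, and $\cC_B(X\cup e)=\cC_B(X)\cup\{C(e,B)\}$. So $r_L(X\cup e)-r_L(X)$ is $0$ if $\cC_B(X)$ spans $C(e,B)$ in $N_B$, and is $1$ otherwise.

Now let $e,g\in E-X$ satisfy $r_L(X\cup e)=r_L(X\cup g)=r_L(X)$, and let $B$ be adapted to $X$. By the above, $e,g\in\cl_M(X)$, and $\cC_B(X)$ spans both $C(e,B)$ and $C(g,B)$. Then $B$ is adapted to $X\cup\{e,g\}$, and $r_L(X\cup\{e,g\})=r_L(X)$.

We have verified Whitney's rank axioms \cite{Whitney}, so $r_L$ defines a matroid $L$. The first paragraph shows that $\cl_L(X)\subseteq\cl_M(X)$, so $L$ is a lift of $M$.
\end{proof}

For the last statement, let $L$ be any lift of $M$. An atlas that gives $L$ must satisfy
\begin{equation}\label{chart}
r_{N_B}(\cC_B(A))=f(B\cup A)\qquad\text{for all }A\subseteq E-B,
\end{equation}
so there is at most one. Since $f(B\cup A)=r_{L/B}(A)$, equation \eqref{chart} does define a matroid $N_B$ on $\cC_B$.

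If $B$ is adapted to $X$, then adding the elements of $B-X$ to $X$ one at a time raises $r_M$ at each step. So (F) gives
\begin{equation}\label{recover}
r_{N_B}(\cC_B(X))=f(B\cup X)=f(X).
\end{equation}
For $\cA\subseteq\cC_B$, the basis $B$ is adapted to $\cup\cA$, and $\cC_B(\cup\cA)=\cA$. Thus
\begin{equation}\label{union}
r_{N_B}(\cA)=f(\cup\cA).
\end{equation}
The right side does not involve $B$, so (A1) holds. With $B,B',C$ as in Definition \ref{atlas} and $A\subseteq E-(B\cup B')$, we have
$$r_{N_B/C}(\cC_B(A))=f(B\cup B'\cup A)-f(B\cup B').$$
The right side is symmetric in $B$ and $B'$, so (A2) holds. Hence $(N_B)$ is an atlas, and by \eqref{recover} its lift is $L$.
\end{proof}

The next proposition and Theorem \ref{main} together imply Theorem \ref{walsh}.

\begin{proposition}\label{global}
If $N$ satisfies $(*)$, then $(N|\cC_B)$ is an atlas. Moreover, $\cC_B(X)$ spans $\cC(X)$ in $N$ whenever $B$ is adapted to $X$.
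\end{proposition}
\begin{proof}
Condition (A1) is immediate. Let $B,B',C$ be as in Definition \ref{atlas}, and let $g\notin B\cup B'$. The set $B\cup B'\cup g$ and its subset $C\cup C(g,B)$ both have nullity two, so they contain the same circuits. In particular, $C(g,B')\subseteq C\cup C(g,B)$. By $(*)$ and symmetry,
$$\cl_N(\{C,C(g,B)\})=\cl_N(\{C,C(g,B')\}).$$
This gives (A2). It also shows that $\cl_N(\cC_B(X))$ is unchanged when two elements of $X$ are exchanged in a sequence as in Lemma \ref{connect}. The other steps do not change $\cC_B(X)$. So this flat is the same for all $B$ adapted to $X$, and it therefore contains every circuit of $M|X$.
\end{proof}

When $L=M^N$, we write $\Phi(X)=\cl_N(\cC(X))$. We will use two properties of these flats.
\begin{enumerate}
\item[(G1)] The flat $\Phi(X)$ has rank $f(X)$. If $X\subseteq Y$, then $\Phi(X)\subseteq\Phi(Y)$, with equality when $f(X)=f(Y)$.
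\item[(G2)] If $S\subseteq X\subseteq\cl_M(S)$, then the flats $\Phi(S\cup e)$ with $e\in X$ together span $\Phi(X)$.
\end{enumerate}
The first follows from the definition of $M^N$. The second follows from Proposition \ref{global}, applied with a basis adapted to $S$.

\section{The Construction for Group-Labeled Graphs}

This section contains the proof of Theorem \ref{groups}. Fix $n\ge3$, and let $M=M(K_n^\Gamma)$, so the bases of $M$ are the spanning trees. Note that the flats of a matroid $Q$ on $\Gamma$ are all subgroups if and only if $r_Q(A)=r_Q(\langle A\rangle)$ for all $A\subseteq\Gamma$. We start by constructing the lifts.

\begin{proposition}\label{existence}
Let $Q$ be a $\Gamma$-matroid, and suppose that $n=3$ or that $Q$ is normal. Then $M$ has a rank-$r(Q)$ lift $L$ with $f(Y)=r_Q(\Gamma(Y,1))$ for all connected spanning $Y$. A cycle is a circuit of $L$ if and only if its values are loops of $Q$. If $Q$ is normal, then $L$ is global.
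\end{proposition}
\begin{proof}
Let $B$ be a spanning tree and let $v$ be a vertex. For $e\notin B$, let $\gamma_e$ be the value of the closed walk that goes from $v$ along $B$ to an end of $e$, crosses $e$, and returns along $B$. Define a matroid $N_B$ on $\cC_B$ by
$$r_{N_B}(\cC_B(A))=r_Q(\{\gamma_e\colon e\in A\})=r_Q(\Gamma(B\cup A,v))$$
for $A\subseteq E-B$. The second equality holds because these elements $\gamma_e$ generate $\Gamma(B\cup A,v)$. Since $Q$ is invariant under conjugation, $N_B$ depends only on $B$. If $B,B',C$ are as in Definition \ref{atlas} and $A\subseteq E-(B\cup B')$, then the rank of $\cC_B(A)$ in $N_B/C$ is
$$r_Q(\Gamma(B\cup B'\cup A,v))-r_Q(\Gamma(B\cup B',v)).$$
This is symmetric in $B$ and $B'$, so (A2) holds.

Suppose that $n=3$, and let $\cA$ be a nonempty subset of $\cC_B$. Any two cycles share a vertex, so $Z=\cup\cA$ is connected, and $B\cap Z$ is a spanning tree of $Z$. If we choose $v$ in $Z$, then the elements $\gamma_e$ with $e\in Z-B$ generate $\Gamma(Z,v)$. So $r_{N_B}(\cA)=r_Q(\Gamma(Z,v))$, and (A1) holds.

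Suppose instead that $Q$ is normal. Then the closure in $Q$ of a group element is unchanged by conjugation and inversion. Choose a value for each cycle, and let $N$ be the matroid in which the rank of a set of cycles is the rank in $Q$ of the set of their chosen values. Since $\gamma_e$ is conjugate to a value of $C(e,B)$, we have $N_B=N|\cC_B$, and (A1) holds. Moreover, $N$ satisfies $(*)$. Indeed, if the union of a modular pair contains a third cycle, then it is a theta graph. If its three paths have values $\alpha,\beta,\gamma$, then its cycles have values $\alpha\beta^{-1}$, $\beta\gamma^{-1}$ and $\alpha\gamma^{-1}$. Each of these lies in the subgroup generated by the other two.

In both cases Theorem \ref{main} gives a lift $L$, and $L=M^N$ when $Q$ is normal. The formula for $f(Y)$ follows by choosing $B\subseteq Y$. Finally, a cycle $C=C(e,B)$ is a circuit of $L$ if and only if $f(C)=0$, that is, if and only if $\gamma_e$ is a loop of $Q$.
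\end{proof}

Since $\ep$ is a loop of every $\Gamma$-matroid, all balanced cycles are circuits of these lifts. For the converse, let $L$ be any lift of $M$ in which all balanced cycles are circuits. The next lemma uses balanced triangles in the manner of \cite[Lemmas 5.1 and 5.2]{Walsh}.

\begin{lemma}\label{walks}
Let $Y$ be connected and spanning, and let $F=\cl_L(Y)$. If $F$ contains a walk of value $\alpha$ from $i$ to $j$, where $i\ne j$, then $\alpha_{ij}\in F$.
\end{lemma}
\begin{proof}
Because balanced triangles are circuits, we have the following rule.
\begin{enumerate}
\item[(a)] If $i,j,k$ are distinct and $\alpha_{ij},\beta_{jk}\in F$, then $(\alpha\beta)_{ik}\in F$.
\end{enumerate}
Applying (a) along paths shows that every two vertices are joined by an edge of $F$. We deduce a second rule.
\begin{enumerate}
\item[(b)] If $\alpha_{ij},\beta_{ji},\gamma_{ik}\in F$, then $(\alpha\beta\gamma)_{ik}\in F$.
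\end{enumerate}
If $k\ne j$, then (a) gives $(\beta\gamma)_{jk}\in F$ and then $(\alpha\beta\gamma)_{ik}\in F$. If $k=j$, choose a third vertex $l$ and an edge $\delta_{jl}\in F$. Then $(\gamma\delta)_{il}\in F$ by (a), so $(\alpha\beta\gamma\delta)_{il}\in F$ by the case just proved. Applying (a) to this edge and $(\delta^{-1})_{lj}$ proves (b).

A walk in $F$ with distinct ends and at least two steps begins either with three distinct vertices or with vertices $i,j,i,k$. So (a) or (b) shortens it without changing its ends or its value. The lemma follows by induction.
\end{proof}

Let $\approx$ be the equivalence relation on subsets of $E$ generated by the pairs $X\subseteq X'$ with $f(X)=f(X')$. Then $f$ is constant on each class. By (G1), so is $\Phi$ when $L$ is global.

\begin{lemma}\label{conjugate}
If $Y$ and $Y'$ are connected and spanning, and $\Gamma(Y,1)$ is conjugate to $\Gamma(Y',1)$, then $Y\approx Y'$.
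\end{lemma}
\begin{proof}
For a subgroup $H$ of $\Gamma$ and a tuple $\eta\in\Gamma^n$, let
$$E(H,\eta)=\{\alpha_{ij}\colon i\ne j\text{ and }\alpha\in\eta_i^{-1}H\eta_j\}.$$
Say that a connected spanning set $W$ has \emph{type} $(H,\eta)$ if, for all $i,j$, the set of values of walks in $W$ from $i$ to $j$ is $\eta_i^{-1}H\eta_j$. In that case $W\subseteq E(H,\eta)\subseteq\cl_L(W)$ by Lemma \ref{walks}, so $W\approx E(H,\eta)$ by (F). Every connected spanning $W$ has type $(\Gamma(W,1),\eta)$, where $\eta_i$ is the value of any walk in $W$ from $1$ to $i$.

Now take any $H$ and $\eta$, and fix $i\ne j$. Let $W_0$ be the set of edges of $E(H,\eta)$ between $i$ and $j$. Adding the edges $(\eta_i^{-1}\eta_k)_{ik}$ for $k\notin\{i,j\}$ gives a set $W$ of type $(H,\eta)$. Each added edge raises $r_M$, so $W_0\approx W\approx E(H,\eta)$ by (F). Thus the class of $E(H,\eta)$ depends only on $H$, $\eta_i$ and $\eta_j$.

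Since $n\ge3$, we can choose $i$ and $j$ to avoid any given coordinate. Changing one coordinate at a time, we see that the class does not depend on $\eta$. Finally, $E(H,(g,\dots,g))=E(g^{-1}Hg,(\ep,\dots,\ep))$, so conjugate subgroups give the same class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $L$ be as above. Let $S=\{\ep_{1k}\colon 2\le k\le n\}$, and for $A\subseteq\Gamma$ let $S_A=S\cup\{\alpha_{12}\colon\alpha\in A\}$. Then
$$r_Q(A)=f(S_A)=r_L(S_A)-r_L(S)$$
defines a matroid $Q$ on $\Gamma$. Since $\Gamma(S_A,1)=\langle A\rangle$, Lemma \ref{conjugate} shows that $Q$ is a $\Gamma$-matroid, and that $f(Y)=r_Q(\Gamma(Y,1))$ for every connected spanning $Y$.

This formula determines $Q$ from $L$. It also determines $L$ from $Q$: any set of edges extends to a connected spanning set by adding edges that raise $r_M$, and these do not change $f$. By Proposition \ref{existence}, it remains to show that $Q$ is normal if $n\ge4$ or if $L$ is global. Let $\alpha,g\in\Gamma$, and let $\beta=g\alpha g^{-1}$. We must show that $r_Q(\{\alpha,\beta\})=r_Q(\{\alpha\})$.

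If $n\ge4$, let
$$Y_g=\{\ep_{12},\alpha_{12},\ep_{34},\alpha_{34},g_{13}\}\cup\{\ep_{1k}\colon 5\le k\le n\}.$$
Then $\Gamma(Y_g,1)=\langle\alpha,\beta\rangle$ and $\Gamma(Y_\ep,1)=\langle\alpha\rangle$. The edge between $1$ and $3$ is a bridge of each set, so $f(Y_g)=f(Y_\ep)$ by (F), as required.

If $L$ is global, then $\Phi(S_{\{\alpha\}})=\Phi(S_{\{\beta\}})$ by Lemma \ref{conjugate}. By (G2), this flat equals $\Phi(S_{\{\alpha,\beta\}})$. Taking ranks completes the proof.
\end{proof}

Given a projection $K$ of $\PG(j-1,p)$, Walsh \cite[Definition 4.1]{Walsh} defines a matroid $N(n,j,p,K)$ on the cycles of $K_n^{\bZ_p^j}$. Its balanced cycles are loops, and the rank of a set of unbalanced cycles is the rank in $K$ of the points given by their values. The following proves \cite[Conjecture 4.4]{Walsh}, and shows that the geometries over extension fields permitted there are not needed.

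\begin{corollary}
Let $\Gamma=\bZ_p^j$ with $p$ prime and $j\ge2$. Every lift of $M$ in which all balanced cycles are circuits equals $M^{N(n,j,p,K)}$ for some projection $K$ of $\PG(j-1,p)$.
\end{corollary}
\begin{proof}
The flats of the corresponding $\Gamma$-matroid $Q$ are subspaces of $\GF(p)^j$. So $Q$ is normal, and it induces a matroid $K$ on the points of $\PG(j-1,p)$ whose flats are flats of $\PG(j-1,p)$. Thus $K$ is a projection of $\PG(j-1,p)$. The matroid $N$ in the proof of Proposition \ref{existence} is $N(n,j,p,K)$.
\end{proof}

On three vertices, Theorem \ref{main} gives lifts that Theorem \ref{walsh} does not.

\begin{corollary}
Let $k\ge2$, let $q\ge3$ be a prime power, and let $\Gamma$ be the group of maps $y\mapsto\lambda y+w$ of $\GF(q)^{k-1}$ with $\lambda\in\GF(q)^\times$. Then $M(K_3^\Gamma)$ has a non-global rank-$k$ lift in which a cycle is a circuit if and only if it is balanced.
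\end{corollary}
\begin{proof}
Represent the map $y\mapsto\lambda y+w$ by the vector $(1-\lambda,w)\in\GF(q)^k$. This defines a rank-$k$ matroid $Q$ on $\Gamma$ whose only loop is $\ep$. The vector of a composition is
$$(1-\lambda\lambda',w+\lambda w')=(1-\lambda,w)+\lambda(1-\lambda',w'),$$
so the flats of $Q$ are subgroups. Conjugation by $y\mapsto\mu y+u$ acts on vectors by the invertible linear map $(s,w)\mapsto(s,\mu w+su)$. Hence $Q$ is a $\Gamma$-matroid. The stabilizer of the origin is a flat that is not normal, so Proposition \ref{existence} and Theorem \ref{groups} give the result.
\end{proof}

\section{Global Lifts}

We now prove Theorem \ref{single}. The first lemma is the argument of Bernstein and Walsh \cite[Section 3]{BW}.

\begin{lemma}\label{chain}
A global lift has no V\'amos chain.
\end{lemma}
\begin{proof}
Given such a chain, (G1) gives $\Phi(C_i)=\Phi(C_i\cup C_{i+1})=\Phi(C_{i+1})$ for all $i<t$. So $r_N(\{C_1,C_t\})=1$. Then $f(C_1\cup C_t)=1$ by $(*)$, a contradiction.
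\end{proof}

\begin{proof}[Proof of Theorem \ref{single}(i)]
One direction is Lemma \ref{chain}. Suppose that $L$ has no V\'amos chain, and let $(N_B)$ be its atlas. Form a graph on the circuits $C$ with $f(C)=1$, joining $C$ and $D$ when they form a modular pair with $f(C\cup D)=1$. Define a matroid $N$ on the circuits of $M$ by letting $r_N(\cA)$ be the minimum of $2$ and the number of components of this graph that meet $\cA$. Its loops are the circuits with $f(C)=0$.

We claim that every modular pair $\{C,D\}$ satisfies
\begin{equation}\label{pairs}
r_N(\{C,D\})=f(C\cup D).
\end{equation}
Choose $B$ with $C,D\in\cC_B$. By \eqref{union}, the right side is $r_{N_B}(\{C,D\})$, and $N_B$ has the same loops as $N|\cC_B$. So \eqref{pairs} holds if $C$ or $D$ is a loop. Otherwise $f(C\cup D)$ is $1$ or $2$. If it is $1$, then $C$ and $D$ are joined. If it is $2$, then they lie in different components, since a path between them would be a V\'amos chain. This proves \eqref{pairs}.

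The matroids $N|\cC_B$ and $N_B$ have rank at most two and agree on sets of size at most two, so they are equal. To check $(*)$, let $C'$ be a third circuit in the union of a modular pair $\{C,D\}$. Any two of $C,D,C'$ form a modular pair, so by \eqref{pairs} they have rank at most $f(C\cup D)=r_N(\{C,D\})$ in $N$. Since $r(N)\le2$, some two of them span the third. Hence $C'\in\cl_N(\{C,D\})$. Proposition \ref{global} now gives $L=M^N$.
\end{proof}

For part (ii) we use the \emph{Dilworth truncation} $D(N)$ of a matroid $N$ (see \cite{Brylawski}). It is the matroid on the lines, or rank-$2$ flats, of $N$ in which the rank of a set $\cS$ is the minimum of $\sum_i(r_N(\cup\cS_i)-1)$ over all partitions of $\cS$ into nonempty sets $\cS_i$. So a nonempty set $\cS$ has rank at most $r_N(\cup\cS)-1$. Equality holds when all lines in $\cS$ contain a common rank-$1$ flat $F$, because the rank function of $N/F$ is subadditive.

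\begin{proof}[Proof of Theorem \ref{single}(ii)]
We use induction on the rank of the truncation. In rank zero the circuits are the singletons, and we take $N=L$. Now let $M$ and $M'$ be the truncations of $L$ to ranks $d$ and $d+1$, and suppose that $L=M^N$. The symbols $f$ and $\Phi$ refer to $M$, and we write $f'=r_L-r_{M'}=\max(f-1,0)$.

Call a circuit $C$ of $M'$ \emph{new} if it is independent in $L$. Such a circuit has $d+2$ elements, so $\Phi(C)$ is a line of $N$. Define a matroid $N'$ on the circuits of $M'$ by
$$r_{N'}(\cA)=r_{D(N)}(\{\Phi(C)\colon C\in\cA\text{ is new}\}).$$
Let $X\subseteq E$, and let $I$ be a basis of $M'|X$. We claim that the set of all circuits of $M'|X$, and the subset of those that are fundamental with respect to $I$, both have rank $f'(X)$ in $N'$.

If $f'(X)=0$, then $X$ contains no new circuit, and the claim holds. Suppose that $f'(X)>0$. Each line $\Phi(C)$ with $C\subseteq X$ lies in $\Phi(X)$, so both ranks are at most $f(X)-1=f'(X)$. We also have $|I|=d+1$, so $\Phi(I)$ has rank one. For $e\in X\cap\cl_L(I)$, we have $\Phi(I\cup e)=\Phi(I)$. For every other $e\in X$, and there is at least one, the set $I\cup e$ is a new circuit and $\Phi(I\cup e)$ is a line containing $\Phi(I)$. By (G2) these lines span $\Phi(X)$, so they have rank $f(X)-1$ in $D(N)$. This proves the claim.

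Each modular pair of circuits of $M'$ is the set of fundamental circuits for some basis of its union. So the claim shows that $N'$ satisfies $(*)$, and that $L=(M')^{N'}$. This completes the induction.

Finally, let $L$ be a lift of a rank-$d$ uniform matroid. Every $d$-element set is independent in $L$, so that uniform matroid is the truncation of $L$ to rank $d$.
\end{proof}

\section{Algebraic Matroids}

Here we prove Theorem \ref{algebraic}. Let $P$ be algebraic over a field $\bF$. We identify each element of $P$ with the element that represents it in an algebraically closed field $\Omega\supseteq\bF$. Let $L=P\del X$ and $M=P/X$. Each $Z\subseteq E$ satisfies
\begin{equation}\label{trdeg}
f(Z)=r_P(X)-\trdeg\bigl(\bF(Z\cup X)/\bF(Z)\bigr).
\end{equation}

The next proposition and Theorem \ref{single}(i) imply Theorem \ref{algebraic}(i). The use of fields of definition in its proof goes back to Ingleton and Main \cite{IngletonMain} and to Dress and Lov\'asz \cite{DressLovasz}.

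\begin{proposition}\label{nochain}
If $P$ is algebraic, then the lift $P\del X$ of $P/X$ has no V\'amos chain.
\end{proposition}
\begin{proof}
List the elements of $X$ as a tuple $x$, and let $y$ be a tuple of indeterminates of the same length. For $Z\subseteq E$, let $\bF_Z$ be the algebraic closure of $\bF(Z)$ in $\Omega$. Let $\fp_Z$ be the ideal of $\Omega[y]$ generated by the polynomials in $\bF_Z[y]$ that vanish at $x$. An irreducible variety over an algebraically closed field stays reduced and irreducible, of the same dimension, under field extension. So $\fp_Z$ is prime, and $\Omega[y]/\fp_Z$ has dimension $r_P(X)-f(Z)$ by \eqref{trdeg}. Hence, if $Z\subseteq Z'$, then $\fp_Z\subseteq\fp_{Z'}$, with equality if and only if $f(Z)=f(Z')$.

Suppose that $C_1,\dots,C_t$ is a V\'amos chain. Then $\fp_{C_i}=\fp_{C_i\cup C_{i+1}}=\fp_{C_{i+1}}$ for all $i<t$. Call this common ideal $\fp$. For a fixed monomial order, the reduced Gr\"obner basis of $\fp$ is unique, and its coefficients lie in every subfield over which $\fp$ has a generating set. So they lie in $\bF_{C_1}\cap\bF_{C_t}$.

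Let $I=C_1\cap C_t$. The set $C_1\cup C_t$ is independent in $L$, since it has nullity two in $M$ and $f(C_1\cup C_t)=2$. For $w\in\bF_{C_1}\cap\bF_{C_t}$, submodularity applied to $C_1\cup w$ and $C_t\cup w$ gives
$$\trdeg(\bF(I\cup w)/\bF)\le|C_1|+|C_t|-|C_1\cup C_t|=|I|,$$
so $w\in\bF_I$. Thus $\fp$ is generated by polynomials over $\bF_I$, and these vanish at $x$. So $\fp=\fp_I$, and $f(I)=f(C_1)=1$. This is impossible, because $I$ is independent in $M$.
\end{proof}

For all $r\ge4$ and $t\ge3$ with $r\le2t-2$, Bernstein and Walsh \cite[Section 3]{BW} exhibit a V\'amos chain for the lift $K(r,t)\del X$ of $K(r,t)/X$, where $X$ is a certain $2$-element set. So none of these matroids is algebraic over any field.

We turn to part (ii). The example is built from three surfaces that are tangent at a common point. The curves in which they meet force them to give the same rank-$1$ flat of $N$, while the identity $(u-a)^p=u^p-a^p$ forces two of them to give different flats.

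\begin{theorem}\label{example}
Let $\bF$ be a field of characteristic $p>0$. There is a matroid $P$, algebraic over $\bF$, with a $3$-element set $X$ so that $P\del X$ is not isomorphic to any global lift of $P/X$.
\end{theorem}
\begin{proof}
Let $a$, $b$ and $t_{kl}$, for $k,l\ge0$ with $k+l\le p$, be algebraically independent over $\bF$. Define polynomials in the variables $u,v$ by
\begin{align*}
g_0&=\textstyle\sum_{k+l\le p}t_{kl}u^kv^l,\\
g_1&=g_0+(u-a)^{p-1}(v-b),\\
g_2&=g_0+(u-a)^p=g_0+u^p-a^p.
\end{align*}
All three take the same value $z$ at $(a,b)$. Let $T=\{t_{kl}\colon(k,l)\ne(0,0)\}$. Let $G_0=T\cup\{t_{00}\}$, let $G_1$ be the set of coefficients of $g_1$, and let $G_2=T\cup\{t_{00}-a^p\}$. The coefficients of $g_i$ lie in $\bF(G_i)$. Each of the sets $G_i\cup\{a,b\}$ and $T\cup\{a,b,z\}$ generates the field $\bF(G_0,a,b)$ and has at most $|G_0|+2$ elements. So each is a transcendence basis of that field.

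Let $c_1=a$, $c_2=b$ and $c_3=a-b$. Consider the following three lines through $(a,b)$, parametrized by a variable $s$:
$$\ell_1(s)=(c_1,s),\qquad\ell_2(s)=(s,c_2),\qquad\ell_3(s)=(s+c_3,s).$$
Let $h_j(s)=g_1(\ell_j(s))$, and let $H_j$ consist of $c_j$ and the coefficients of $h_j$. On these lines we have $u-a=0$, $v-b=0$ and $u-a=v-b$, respectively. Hence $h_j(s)=g_i(\ell_j(s))$ for every pair $(i,j)$ in
$$J=\{(0,1),(1,1),(2,1),\ (0,2),(1,2),\ (1,3),(2,3)\}.$$

Let $E$ be the union of the three sets $G_i$ and the three sets $H_j$. Let $X$ consist of three further elements, represented by $a$, $b$ and $z$. Let $P$ be the algebraic matroid on $E\cup X$, and let $L=P\del X$ and $M=P/X$. Then $T$ is a basis of $M$, and each $c_j$ is a loop of $M$.

Every element of $E$ is a nonconstant polynomial in $a$, $b$ and the $t_{kl}$, so $L$ is loopless. We enlarge $E$ by repeating elements, keeping the sets $T$, $G_i$ and $H_j$ as they are, until the sizes of the parallel classes of $L$ are distinct powers of two.

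\begin{claim}\label{rigid}
If $L$ is isomorphic to a global lift of $M$, then $L$ is global.
\end{claim}
\begin{proof}
Let $\pi$ be an isomorphism from $L$ to $M^N$. Partition $E$ into the set of loops of $M$ and the parallel classes of $M$. Since $L$ and $M^N$ are loopless lifts of $M$, each part is a union of parallel classes of $L$, and also a union of parallel classes of $M^N$. The sizes of these classes are determined by the binary expansion of the size of the part. So $\pi$ maps each part to itself, and is therefore an automorphism of $M$. Relabeling $N$ by $\pi^{-1}$ gives a matroid $N'$ that satisfies $(*)$ and has $M^{N'}=L$.
\end{proof}

Suppose for a contradiction that $L=M^N$. Since $z\in\bF(G_i,a,b)$, equation \eqref{trdeg} gives
$$f(G_i)=1,\qquad f(G_i\cup c_j)=2,\qquad f(G_i\cup\{c_j,c_k\})=3\quad(j\ne k).$$

\begin{claim}\label{lines}
For each $(i,j)\in J$, we have $\Phi(G_i\cup c_j)=\Phi(H_j)$, and this flat is a line of $N$.
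\end{claim}
\begin{proof}
Since $h_j(s)=g_i(\ell_j(s))$, we have $H_j\subseteq\bF(G_i,c_j)$. So $f(G_i\cup H_j)=2$. Let $s_j\in\{a,b\}$ satisfy $\ell_j(s_j)=(a,b)$. Then $z=h_j(s_j)$, so $a,b,z\in\bF(H_j,s_j)$, and \eqref{trdeg} gives $f(H_j)\ge2$. By (G1), both flats in the statement equal $\Phi(G_i\cup H_j)$, which has rank two.
\end{proof}

\begin{claim}\label{points}
$\Phi(G_0)=\Phi(G_1)=\Phi(G_2)$.
\end{claim}
\begin{proof}
Let $j\in\{2,3\}$. Since $c_1$ and $c_j$ are loops of $M$, each circuit in $G_1\cup\{c_1,c_j\}$ lies in $G_1\cup c_1$ or in $G_1\cup c_j$. By \ref{lines}, it belongs to $\Phi(H_1)\cup\Phi(H_j)$. These circuits have rank three in $N$, so the lines $\Phi(H_1)$ and $\Phi(H_j)$ are distinct. Their intersection therefore has rank at most one.

By \ref{lines}, the rank-$1$ flats $\Phi(G_0)$ and $\Phi(G_1)$ both lie in $\Phi(H_1)\cap\Phi(H_2)$, so they are equal. Likewise $\Phi(G_1)$ and $\Phi(G_2)$ both lie in $\Phi(H_1)\cap\Phi(H_3)$, so they are equal.
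\end{proof}

By (G2) with $S=T$, the flats $\Phi(G_0)$ and $\Phi(G_2)$ span $\Phi(G_0\cup G_2)$. So \ref{points} gives $f(G_0\cup G_2)=1$. But $\bF(G_0\cup G_2)=\bF(G_0,a^p)$, so \eqref{trdeg} gives $f(G_0\cup G_2)=2$. This contradiction and \ref{rigid} prove the theorem.
\end{proof}

This proves Theorem \ref{algebraic}(ii). By Proposition \ref{nochain}, the rank-$3$ lift just constructed has no V\'amos chain, so the bound $k\le2$ in Theorem \ref{single}(i) is also best possible. We do not know a comparable criterion for a lift to be global when $k\ge3$.

\section{The Dual Construction}

Theorem \ref{main} also describes all projections of a matroid $K$, extending Crapo's theorem \cite{Crapo} and \cite[Theorem 1.8]{Walsh}. For a basis $B$ of $K$, let $\cH_B=\{\cl_K(B-e)\colon e\in B\}$. A \emph{dual atlas} assigns to each basis $B$ a matroid $N_B$ on $\cH_B$, so that the following hold for adjacent bases $B,B'$ with $H=\cl_K(B\cap B')$:
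\begin{itemize}
\item $N_B$ and $N_{B'}$ have the same restriction to $\cH_B\cap\cH_{B'}$;
\item the map $\cl_K(B-g)\mapsto\cl_K(B'-g)$, for $g\in B\cap B'$, is an isomorphism from $N_B/H$ to $N_{B'}/H$.
\end{itemize}

\begin{theorem}
Let $(N_B)$ be a dual atlas on $K$. Then
$$X\mapsto r_K(X)-r(N_B)+r_{N_B}(\{H\in\cH_B\colon X\subseteq H\}),$$
where $B$ is any basis of $K$ adapted to $X$, is the rank function of a projection of $K$. Every projection of $K$ arises from exactly one dual atlas.
\end{theorem}
\begin{proof}
Let $E=E(K)$. Taking complements identifies the dual atlases on $K$ with the atlases on $K^*$. A basis $B$ is adapted to $X$ in $K$ if and only if $E-B$ is adapted to $E-X$ in $K^*$. The projections of $K$ are the duals of the lifts $L$ of $K^*$, and $r_{L^*}(X)=r_K(X)-f(E)+f(E-X)$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
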